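\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\Nat{\mathbf{N}}
\newcommand\RCA{\mathsf{RCA}}
\newcommand\ACA{\mathsf{ACA}}
\newcommand\RT{\mathsf{RT}}
\newcommand\REG{\mathsf{regRT}}
\newcommand\RAN{\mathsf{RAN}}
\newcommand\X{\mathcal{X}}
\newcommand\WOP{\mathsf{WOP}(\X\mapsto\omega^{\X})}
\newcommand\rHT[1]{\lambda\mathsf{regHT}^{=#1}[\mathsf{ap}]}
\newcommand\W{\mathrm{W}}
\newcommand\sW{\mathrm{sW}}
\newcommand\PP{\mathsf{P}}
\newcommand\Q{\mathsf{Q}}

\title{The Regressive Hindman's Theorem by counting and true stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
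Carlucci and Mainardi proved that, for each $n\geq 2$, the Regressive Hindman's Theorem for sums of exactly $n$ terms with apartness is equivalent to Arithmetical Comprehension. They also proved that range existence and the well-ordering principle for base-$\omega$ exponentiation are Weihrauch reducible to it. We give a simpler proof of these results. One colouring, which counts the numbers enumerated so far, yields all the lower bounds. The descending sequence required by the well-ordering principle is given by an explicit formula, evaluated at the true stages of an auxiliary function.
\end{abstract}

\section{Introduction and motivation}

By Hindman's Theorem \cite{Hin74}, every finite colouring of the positive integers is constant on the finite sums of distinct elements of some infinite set. Blass, Hirst and Simpson \cite{BHS87} placed its strength between $\ACA_0$ and $\ACA_0^+$ (see \cite{Sim09} for the systems of Reverse Mathematics). Carlucci and Mainardi \cite{CM24} introduced a version for infinitely many colours, patterned after the Regressive Ramsey's Theorem of Kanamori and McAloon \cite{KM87}. Their main result, Theorem~\ref{thm:main} below, concerns its restriction $\rHT{n}$ to sums of exactly $n\geq 2$ terms from an apart set. This principle is equivalent to $\ACA_0$, and one application of it suffices, uniformly, to compute the range of an injection or to turn a descending sequence in $\omega^\X$ into a descending sequence in $\X$.

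The two reductions are proved separately in \cite{CM24}. Each uses a colouring that records the last event of a certain kind in an interval, and each is verified by contradiction using strong $\Sigma^0_1$-bounding. The second also needs an indexing of all the components of the given sequence, a lemma on ``decreasible'' components, and a recursion that follows the leftmost such component. A shorter route can be assembled from the literature, by composing the first reduction with the uniform computation of a descending sequence in $\X$ from the Turing jump given by Marcone and Montalb\'an \cite[Theorem 3.1]{MM11}, after Hirst \cite{Hir94}. That computation collects equal exponents into coefficients, builds a descending sequence in $\X\times\omega$ by a recursion with two cases and an invariant, and then extracts a descending sequence in $\X$.

In this paper we replace these arguments by two lemmas of a few lines each. In Lemma~\ref{lem:count} the colour is the \emph{number} of events seen so far, and the verification amounts to the fact that nested finite sets of the same size are equal. It covers all $n\geq2$ and both reductions. In Lemma~\ref{lem:true} we take from each term of a descending sequence in $\omega^\X$ the first component that it does not share with the next term. These components already descend in $\X$ if we keep only the stages after which the position of first difference never falls below its current value. No auxiliary ordering, case distinction or recursive invariant is needed.

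The ingredients have earlier sources. Using homogeneity to make an enumeration settle goes back to Jockusch \cite{Joc72}; for regressive colourings see \cite{KM87,Hir87,Mil08}. That an initial segment of a computably enumerable set can be recovered from its cardinality is a classical observation, familiar from Barzdin's Lemma \cite{Bar68}. True stages are due to Dekker \cite{Dek54}. The closest precedent for Lemma~\ref{lem:true} is a proof by Carlucci, Mainardi and Zdanowski \cite[Theorem 1]{CMZ24}, building on \cite{CZ12}, which reads off the components at the first differences along a homogeneous set for a colouring of triples. It gives a reduction to Ramsey's Theorem for triples, a principle that lies above $\rHT{2}$. In Lemma~\ref{lem:true} an explicit $\Pi^0_1$ set takes the place of the homogeneous set. For the upper bound, which was already easy, we claim no novelty: we write out the standard argument so as not to rely on the Regressive Ramsey's Theorem.

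As usual, a $\Pi^1_2$-principle is viewed as a problem with instances and solutions. We write $\Q\leq_\W\PP$ (\emph{Weihrauch reducibility}) if there are Turing functionals $\Phi$ and $\Psi$ such that $\Phi$ sends each instance $X$ of $\Q$ to an instance of $\PP$, and $\Psi(X\oplus Y)$ solves $X$ whenever $Y$ solves $\Phi(X)$. We write $\Q\leq_\sW\PP$ (\emph{strong Weihrauch reducibility}) if this can be done with $\Psi(Y)$ in place of $\Psi(X\oplus Y)$.

\section{Regressive Ramsey's and Hindman's Theorems}

Let $[S]^r$ be the set of $r$-element subsets of $S$. Ramsey's Theorem $\RT^r_2$ says that every $2$-colouring of $[\Nat]^r$ is constant on $[H]^r$ for some infinite $H$. The principle $\RAN$ says that the range of every injection $f:\Nat\to\Nat$ exists. Beyond the basic properties of $\RCA_0$, we use just two textbook facts:
\begin{itemize}
\item $\RAN$ is equivalent to $\ACA_0$ over $\RCA_0$ \cite[Lemma III.1.3]{Sim09};
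\item $\ACA_0$ proves $\RT^r_2$ for each fixed $r\geq 3$ \cite[Theorem III.7.6]{Sim09}.
\end{itemize}

\begin{definition}[Regressive Ramsey's Theorem]
A function $g:[\Nat]^n\to\Nat$ is regressive if $g(I)<\max(1,\min I)$ for all $I$. The principle $\REG^n$ says that for every such $g$ there is an infinite $G$ such that, for $I\in[G]^n$, the value $g(I)$ depends only on $\min I$.
\end{definition}

For $m>0$, let $\lambda(m)$ and $\mu(m)$ be the least and the greatest exponent in the binary expansion of $m$, and let $\lambda(0)=0$. A set $H$ of positive integers is \emph{apart} if $\mu(h)<\lambda(h')$ whenever $h<h'$ are in $H$. If $H=\{h_0<h_1<\cdots\}$ is apart, then its elements occupy successive blocks of binary digits, so
\begin{equation}\label{eq:apart}
\lambda(m)=\lambda(h_k)\geq k\quad\text{for every sum $m$ of distinct elements of $H$ with least term $h_k$.}
\end{equation}

\begin{definition}[Regressive Hindman's Theorem for sums of $n$ terms]
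A function $c:\Nat\to\Nat$ is $\lambda$-regressive if $c(m)<\max(1,\lambda(m))$ for all $m$. The principle $\rHT{n}$ says that for every such $c$ there is an infinite apart set $H$ such that the colour of a sum of $n$ distinct elements of $H$ depends only on its least term. We call $H$ a solution for $c$.
\end{definition}

For a linear ordering $\X$, the elements of $\omega^\X$ are the finite sequences $\sigma$ from $\X$ with
$\sigma(0)\geq_\X\cdots\geq_\X\sigma(|\sigma|-1)$.
They are compared lexicographically, a proper initial segment being smaller than the whole sequence. Descending sequences are always infinite and strictly descending.

\begin{definition}[Well-ordering principle]
The principle $\WOP$ says that $\omega^\X$ is well-ordered whenever $\X$ is. An instance is a linear ordering $\X$ with a descending sequence in $\omega^\X$, and a solution is a descending sequence in $\X$.
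\end{definition}

The result we prove combines Theorems 3, 4 and 6 of \cite{CM24}.

\begin{theorem}[Carlucci and Mainardi]\label{thm:main}
Fix $n\geq2$.
\begin{enumerate}
\item $\rHT{n}$ is provable in $\ACA_0$, and $\rHT{n}\leq_\sW\REG^n$.
\item $\RCA_0+\rHT{n}$ proves $\ACA_0$, and $\RAN\leq_\W\rHT{n}$.
\item $\RCA_0+\rHT{n}$ proves $\WOP$, and $\WOP\leq_\W\rHT{n}$.
\end{enumerate}
\end{theorem}

\section{The strength of the Regressive Hindman's Theorem}

Throughout this section $n\geq 2$ is fixed.

\subsection{The Regressive Hindman's Theorem and Arithmetical Comprehension}

We first dispose of the upper bound. As in \cite{CM24} we work with powers of $2$, and to these we apply the usual derivation of $\REG^n$ from $\RT^{2n-1}_2$ (see \cite[Theorem 6.14]{Hir87}). For finite sets, $B<C$ means $\max B<\min C$, and $\sum B$ is the sum of the elements of $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
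Let $c$ be $\lambda$-regressive and let $P$ be the set of powers of $2$, which is apart. Write each member of $[P]^{2n-1}$ as $\{h\}\cup B\cup C$ with $\{h\}<B<C$ and $|B|=|C|=n-1$, and call it \emph{good} if $c(h+\sum B)=c(h+\sum C)$. By $\RT^{2n-1}_2$ there is an infinite $H\subseteq P$ such that all or none of the members of $[H]^{2n-1}$ are good.

Let $h\in H$ and take $\{h\}<B_0<\cdots<B_{\lambda(h)+1}$ with each $B_i\in[H]^{n-1}$. The colours $c(h+\sum B_i)$ are at most $\lambda(h)$, so two of them coincide. Hence all members of $[H]^{2n-1}$ are good. Given any $B,B'\in[H]^{n-1}$ above $h$, choose $C\in[H]^{n-1}$ above both. Then $c(h+\sum B)=c(h+\sum C)=c(h+\sum B')$, so $H$ is a solution for $c$.

For the reduction, the function $g(I)=c(\sum_{i\in I}2^i)$ on $[\Nat]^n$ is regressive because $\lambda(\sum_{i\in I}2^i)=\min I$. If $G$ solves $\REG^n$ for $g$, then $\{2^i:i\in G\}$ is a solution for $c$ by definition.
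\end{proof}

All the lower bounds use the following colouring. Given $R\subseteq\Nat\times\Nat$, put
\[
A(m)=\{x: x+1<\lambda(m)\ \text{ and }\ \exists s<m\ R(x,s)\},\qquad c_R(m)=|A(m)|.
\]
The set $A(m)$ is empty if $\lambda(m)=0$ and has at most $\lambda(m)-1$ elements otherwise. So $c_R$ is $\lambda$-regressive. It is uniformly computable from $R$, and exists in $\RCA_0$.

\begin{lemma}[$\RCA_0$]\label{lem:count}
If $H=\{h_0<h_1<\cdots\}$ is a solution for $c_R$, then for every $x$,
\[
\exists s\ R(x,s)\iff \exists s<h_{x+2}+\cdots+h_{x+n+1}\ R(x,s).
\]
Consequently the set $\{x:\exists s\ R(x,s)\}$ exists, and is uniformly computable from $R\oplus H$.
\end{lemma}

\begin{proof}
Suppose $R(x,s)$, and let $m=h_{x+2}+\cdots+h_{x+n+1}$. Replace the last term by a sufficiently large element of $H$ to get a sum $m'>\max(m,s)$. As $n\geq 2$, the least term is unchanged. By \eqref{eq:apart} we have $\lambda(m')=\lambda(m)\geq x+2$, so $A(m)\subseteq A(m')$ and $x\in A(m')$. Since $H$ is a solution, $|A(m)|=|A(m')|$. Thus $A(m)=A(m')$, and $x\in A(m)$, as required.

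The converse implication is trivial, and the set exists by $\Delta^0_1$-comprehension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Given an injection $f$, apply Lemma~\ref{lem:count} to the relation $R(x,s)$ defined by $f(s)=x$. Any solution for $c_R$ yields the range of $f$, uniformly and provably in $\RCA_0$.
\end{proof}

\subsection{The Regressive Hindman's Theorem and the Well-ordering Principle}

Let $\alpha_0>\alpha_1>\cdots$ be a descending sequence in $\omega^\X$. Put
\[
d(i)=\text{the length of the longest common initial segment of $\alpha_i$ and $\alpha_{i+1}$}.
\]
Since $\alpha_i>\alpha_{i+1}$, the sequence $\alpha_i$ is not an initial segment of $\alpha_{i+1}$. So $d(i)<|\alpha_i|$, and we can define
\[
e(i)=\alpha_i(d(i)).
\]
Call $i$ a \emph{true stage} if $d(j)\geq d(i)$ for all $j>i$.

\begin{lemma}[$\RCA_0$]\label{lem:true}
There are arbitrarily large true stages. If $i$ is a true stage and $j>i$, then $e(i)>_\X e(j)$.
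\end{lemma}

\begin{proof}
For any $b$, the function $d$ takes a least value on $\{i:i\geq b\}$, by the $\Sigma^0_1$ least number principle, which holds in $\RCA_0$. Any $i\geq b$ at which it does so is a true stage.

Let $i$ be a true stage and let $p=d(i)$. For every $k\geq i$ we have $p\leq d(k)<|\alpha_k|$, so $\alpha_k(p)$ is defined, and $\alpha_k$ agrees with $\alpha_{k+1}$ below position $p$. As $\alpha_k>\alpha_{k+1}$, it follows that $\alpha_k(p)\geq_\X\alpha_{k+1}(p)$. For $k=i$ the inequality is strict, because $p=d(i)$. Hence, for $j>i$,
\[
e(i)=\alpha_i(p)>_\X\alpha_j(p)\geq_\X\alpha_j(d(j))=e(j).
\]
The first inequality follows by $\Delta^0_1$-induction on $j$, and the second holds because $\alpha_j$ is non-increasing and $p\leq d(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Given a descending sequence $\alpha$ in $\omega^\X$, let $R(i,j)$ mean that $j>i$ and $d(j)<d(i)$. This relation, and hence $c_R$, is uniformly computable from $\alpha$. Let $H$ be any solution for $c_R$. The true stages form the complement of $\{i:\exists j\ R(i,j)\}$, so by Lemma~\ref{lem:count} the set of true stages exists and is uniformly computable from $\alpha\oplus H$. By Lemma~\ref{lem:true} it is an infinite set $\{t_0<t_1<\cdots\}$, and
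\[
e(t_0)>_\X e(t_1)>_\X\cdots.
\]
This proves both the implication over $\RCA_0$ and the Weihrauch reduction.
\end{proof}

As in \cite{CM24}, the solution consists of components of the terms of $\alpha$. They are taken in order of appearance, so the reduction also holds for the stricter formulation of well-ordering problems used by Carlucci and Celli \cite{CC25}.

\section{Conclusion and open questions}

The lower bounds in Theorem~\ref{thm:main} come from two facts: a counting colouring decides any $\Sigma^0_1$ set, and a descending sequence in $\X$ can be read off along a $\Pi^0_1$ set of stages. We close with two observations on the sharpness of the theorem, which bear on questions raised in \cite{CM24}.

\paragraph{Apartness cannot be dropped.}
A sum of two elements of $\{4k+1:k\in\Nat\}$ has $\lambda$-value $1$, so every $\lambda$-regressive function gives it colour $0$. Without apartness, the principle for $n=2$ is therefore provable in $\RCA_0$. This answers the first part of Question 3 of \cite{CM24}.

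\paragraph{The Weihrauch reductions cannot be made strong.}
The proof of Theorem~\ref{thm:main}(1) finds a solution inside any infinite set of powers of $2$, and infinite subsets of solutions are solutions. Applying it twice shows that any two $\lambda$-regressive functions have a common solution. So if $\Q\leq_\sW\rHT{n}$, then any two instances of $\Q$ have a common solution. This fails for $\RAN$, as two injections can have different ranges. It also fails for $\WOP$: the ordering of the integers and its reverse both give instances, and no sequence descends in both. This settles, for strong Weihrauch reducibility, the part of Question 4 of \cite{CM24} that concerns the well-ordering principle.

\medskip
Our arguments do not address the questions in \cite{CM24} on optimal upper bounds when sums of different lengths are allowed, or on whether Hindman's Theorem implies its regressive version.

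\end{document}
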